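# A short proof of Lee's formula for the multiparticle hopping asymmetric diffusion model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee (2012) expressed the law of the $m$th particle in the multiparticle hopping asymmetric diffusion model, started from any finite configuration, as a sum of contour integrals indexed by subsets of the particles. We prove this formula by checking that one generating function solves the backward equation. The proof uses no transition probabilities, no sums over permutations or configurations, and neither of the Tracy–Widom identities. It also removes the restriction $\mu>1/2$ on the interaction parameter.

## 1. The theorem

Fix $p,q\ge 0$ and $\lambda,\mu>0$ with $p+q=\lambda+\mu=1$. Put
$$\tau=\frac{\lambda}{\mu},\qquad r_n=\frac1{1+\tau+\dots+\tau^{n-1}},\qquad l_n=\frac1{1+\tau^{-1}+\dots+\tau^{-(n-1)}}.$$
The multiparticle hopping asymmetric diffusion model (MADM) [SW, AKK] has $N$ particles on $\mathbb Z$. From each site holding at least $n$ particles, $n$ of them jump together one step to the right at rate $pr_n$, and one step to the left at rate $ql_n$.

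The ordered positions $X(t)=(x_1(t),\dots,x_N(t))$ form a Markov chain on $W=\{y\in\mathbb Z^N:y_1\le\dots\le y_N\}$. Let $a_i$ and $b_i$ be the smallest and largest labels $j$ with $y_j=y_i$, and let $e_1,\dots,e_N$ be the unit vectors. The generator is
$$Lu(y)=\sum_{i=1}^N\Big\{p\,r_{b_i-i+1}\big[u(y+e_i+\dots+e_{b_i})-u(y)\big]+q\,l_{i-a_i+1}\big[u(y-e_{a_i}-\dots-e_i)-u(y)\big]\Big\}.\tag{1}$$

**Integrands and coefficients.** For $S\subset\{1,\dots,N\}$ write $k=|S|$ and $\Sigma S=\sum_{i\in S}i$. Set
$$\varepsilon(\xi)=\frac p\xi+q\xi-1,\qquad D(\xi,\eta)=\mu+\lambda\xi\eta-\eta,\qquad J_S=\prod_{\substack{i,j\in S\\ i<j}}\frac{\xi_i-\xi_j}{D(\xi_i,\xi_j)}\ \prod_{i\in S}\frac1{\xi_i-1}.$$
Let $[n]=\sum_{j=0}^{n-1}\lambda^j\mu^{n-1-j}$, $[n]!=[1]\cdots[n]$, and ${n\brack j}=\frac{[n]!}{[j]!\,[n-j]!}$. For $k\ge m\ge1$ put
$$c_S=(-1)^{k+m}(\mu\lambda)^{m(m-1)/2}{k-1\brack k-m}\frac{\lambda^{\Sigma S-mk}}{\mu^{\Sigma S-k(k+1)/2}}.$$

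**Contours.** The symbol $\oint_S$ denotes integration of each $\xi_i$, $i\in S$, counterclockwise over $|\xi_i|=R_i$ against $d\xi_i/(2\pi\mathrm i)$. We require only
$$R_i>1\ \text{ for all } i,\qquad \mu+\lambda R_iR_j<R_j\ \text{ for } i<j.\tag{2}$$
Such radii always exist: choose $R_N,R_{N-1},\dots,R_1$ in turn, each close enough to $1$.

**Theorem.** *Let $0<\mu<1$ and assume (2). For all $y\in W$, $1\le m\le N$, $x\in\mathbb Z$ and $t\ge0$,*
$$\mathbb P_y(x_m(t)\le x)=\sum_{|S|\ge m}c_S\oint_S J_S\prod_{i\in S}\xi_i^{\,x-y_i}e^{t\varepsilon(\xi_i)},\tag{3}$$
$$\mathbb P_y(x_m(t)=x)=\sum_{|S|\ge m}c_S\oint_S J_S\cdot\Big(\prod_{i\in S}\xi_i-1\Big)\prod_{i\in S}\xi_i^{\,x-y_i-1}e^{t\varepsilon(\xi_i)}.\tag{4}$$

Formula (4) is the main theorem of [L1] (Theorem 3.7 on arXiv, Theorem 3 in the journal), and (3) is its current distribution formula. Lee assumes $1/2<\mu<1$ and $1<R_1<\dots<R_N<\mu/\lambda$. These assumptions imply (2), because then, for $i<j$,
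$$\mu+\lambda R_iR_j-R_j<\mu+\lambda R_j^2-R_j=(R_j-1)(\lambda R_j-\mu)<0.$$

## 2. Previous work and what is new

The only earlier proof I know for general $m$ and $y$ is Lee's, which adapts the method of Tracy and Widom for ASEP [TW1]. It has three stages.

1. The transition probability is shown to be a sum of $N!$ contour integrals.
2. This is summed over the positions of the other $N-1$ particles. Some of the geometric series diverge on the contours, which forces repeated contour shifts and an induction on $N$ to collect the residues.
3. The terms are combined using two multivariate rational-function identities, (1.6) and (1.9) of [TW1].

The sequel [L2] takes the formula as input. Its analogue for the $q$-deformed totally asymmetric zero range process is also derived by summing transition probabilities [LW].

A shorter method is known for formulas consisting of a *single* nested integral, such as the case $m=N$ of (3). One checks a free evolution equation, two-body boundary conditions (by antisymmetry), and initial data (by residues). I take this method from Borodin, Corwin and Sasamoto [BCS]. Barraquand and Corwin [BC, Proposition 3.11] apply it to a family containing the MADM, to obtain moments of the dual exclusion process with step initial data. In a similar spirit, [NQR] verifies the general TASEP formula through the backward equation.

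**The new point** is that this method handles the whole sum over subsets at once. An individual term need not satisfy the boundary condition at the labels $i,i+1$. However, the errors from $T\cup\{i\}$ and $T\cup\{i+1\}$ cancel, because
$$D(\xi,1)=\lambda(\xi-1),\qquad D(1,\xi)=\mu(1-\xi),\qquad\text{so}\qquad D(\xi,1)+\tau D(1,\xi)=0.\tag{5}$$
This makes all three stages above unnecessary and treats every $m$ together. It works for every $\mu\in(0,1)$, including $\mu=1/2$, where $r_n=l_n=1/n$.

The reduction to two-body boundary conditions goes back to [SW, AKK]; we reprove it in Step 1. The inversion integral in Step 4 has the form used in [TW2]. Weights like $\tau^{\Sigma S}$ are familiar from quantum-group dualities [S], though no duality is used here.

Apart from the residue theorem and basic facts on Markov chains, we quote only the $q$-binomial theorem [A, Theorem 3.3]. It says that for small $|w|$,
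$$\prod_{i=0}^{m-1}\frac1{1-\tau^iw}=\sum_{j\ge0}\binom{m-1+j}{j}_{\!\tau}w^j,\tag{6}$$
where $\binom nj_\tau=\mu^{-j(n-j)}{n\brack j}$ is the Gaussian binomial coefficient.

Section 3 is the complete proof. The appendix is not needed for it, and recovers the two intermediate theorems of [L1].

## 3. Proof of the theorem

Fix $x\in\mathbb Z$ and $z\in\mathbb C$. For all $y\in\mathbb Z^N$ define $F_\emptyset=1$ and
$$F_S(y,t)=\mu^{k(k-1)/2}\oint_SJ_S\prod_{i\in S}\xi_i^{\,x-y_i}e^{t\varepsilon(\xi_i)},\qquad G(y,t)=\sum_{S\subset\{1,\dots,N\}}z^{|S|}\tau^{\Sigma S}F_S(y,t).$$
Let $\nu(y)=\#\{i:y_i\le x\}$ and $P_n(z)=\prod_{i=1}^n(1+z\tau^i)$. Steps 1–3 prove
$$\mathbb E_y\,P_{\nu(X(t))}(z)=G(y,t)\qquad(y\in W,\ t\ge0),\tag{7}$$
and Step 4 reads off the theorem. Throughout we use that, for $i<j$,
$$D(\xi,\eta)\ne0\quad\text{if }|\xi|\le R_i\text{ and }|\eta|\ge R_j.\tag{8}$$
Indeed, $|\mu/\eta+\lambda\xi|\le\mu/R_j+\lambda R_i<1$ by (2).

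### Step 1. A criterion for the backward equation

**Lemma.** *Let $u(y,t)$, $y\in\mathbb Z^N$, be entire in $t$ and satisfy*
$$\partial_tu(y)=\sum_{i=1}^N\Big\{p\big[u(y+e_i)-u(y)\big]+q\big[u(y-e_i)-u(y)\big]\Big\},\tag{F}$$
$$\lambda u(y)+\mu u(y+e_i+e_{i+1})-u(y+e_i)=0\quad\text{whenever }y_i=y_{i+1}.\tag{B}$$
*If the restriction $g$ of $u(\cdot,0)$ to $W$ is bounded, then $u(y,t)=\mathbb E_y\,g(X(t))$ for $y\in W$ and $t\ge0$.*

*Proof.* Suppose $y_a=\dots=y_b$, and let $n=b-a+1$. Put $h_0=u(y)$ and $h_j=u(y+e_a+\dots+e_{a+j-1})$ for $1\le j\le n$. Condition (B) gives the gambler's ruin recursion
$$h_j=\lambda h_{j-1}+\mu h_{j+1}\qquad(0<j<n).$$
The increments of $h$ are therefore geometric with ratio $\tau$, so $h_1-h_0=r_n(h_n-h_0)$. That is,
$$u(y+e_a)-u(y)=r_n\big[u(y+e_a+\dots+e_b)-u(y)\big].$$
For the sequence $h_j=u(y-e_b-\dots-e_{b-j+1})$, condition (B) gives the same recursion with $\lambda$ and $\mu$ exchanged. Hence
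$$u(y-e_b)-u(y)=l_n\big[u(y-e_a-\dots-e_b)-u(y)\big].$$

For $y\in W$, apply the first identity with $(a,b)=(i,b_i)$ and the second with $(a,b)=(a_i,i)$. They turn the right side of (F) into (1), term by term. So $\partial_tu=Lu$ on $W$.

Since (1) is a finite sum, $\partial_t^ju=L^ju$ for all $j$. Taylor's formula gives $u(y,t)=\sum_j\frac{t^j}{j!}L^jg(y)$. This equals $\mathbb E_y\,g(X(t))$, because $g$ is bounded and the total jump rate is at most $N$. ∎

### Step 2. $G$ satisfies (F) and (B)

Each $F_S$ is entire in $t$. It satisfies (F), since both sides multiply its integrand by $\sum_{i\in S}\varepsilon(\xi_i)$.

Now let $y_i=y_{i+1}$. The left side of (B) multiplies the integrand of $F_S$ by
$$\lambda+\frac{\mu}{\xi_i\xi_{i+1}}-\frac1{\xi_i}=\frac{D(\xi_i,\xi_{i+1})}{\xi_i\xi_{i+1}},$$
where $\xi_j$ is read as $1$ if $j\notin S$. This cancels the denominator $D(\xi_i,\xi_{i+1})$ if it is present. By (8), no other denominator vanishes when $|\xi_{i+1}|$ lies between $R_i$ and $R_{i+1}$. So we may integrate $\xi_{i+1}$ over the circle of radius $R_i$.

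Every other label is either smaller than both $i$ and $i+1$ or larger than both. Hence $\xi_i$ and $\xi_{i+1}$ interact with the other variables in the same way. There are three cases.

- **$S$ contains neither label.** The term vanishes, since $D(1,1)=0$.
- **$S$ contains both.** The new integrand is antisymmetric in $\xi_i,\xi_{i+1}$, so its integral vanishes.
- **$S$ contains exactly one.** Pair $T\cup\{i\}$ with $T\cup\{i+1\}$, where $i,i+1\notin T$, and call the extra variable $\xi$ in both integrals. The integrands agree except for the factors $D(\xi,1)$ and $D(1,\xi)$. The weight of the second set in $G$ is $\tau$ times that of the first. The two terms cancel by (5).

Thus $G$ satisfies (B).

### Step 3. The initial value

Let $y\in W$. We claim that $F_S(y,0)=\prod_{i\in S}\mathbf 1\{y_i\le x\}$. This is clear for $S=\emptyset$. Otherwise let $a=\min S$ and $b=\max S$.

Suppose $y_b>x$. By (8), the integrand is holomorphic in $\xi_b$ for $|\xi_b|\ge R_b$. Each factor $(\xi_i-\xi_b)/D(\xi_i,\xi_b)$ is bounded as $\xi_b\to\infty$, because $\lambda R_i<1$. So the integrand is $O(|\xi_b|^{-2})$, and the integral is $0$.

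Suppose $y_b\le x$. Then all exponents $x-y_i$, $i\in S$, are nonnegative. By (8), the only pole in $|\xi_a|\le R_a$ is the simple pole at $\xi_a=1$. There each of the $k-1$ factors $(\xi_a-\xi_j)/D(\xi_a,\xi_j)$ equals $1/\mu$, by (5). Hence $F_S(y,0)=F_{S\setminus\{a\}}(y,0)=\dots=F_\emptyset=1$.

The claim gives
$$G(y,0)=\prod_{i:\,y_i\le x}(1+z\tau^i)=P_{\nu(y)}(z),$$
which is bounded on $W$. The Lemma now yields (7).

### Step 4. Extracting the $m$th particle

If $n\ge m$, then $P_n/P_m$ is a polynomial with constant term $1$. If $n<m$, it is $O(1/z)$ at infinity. So on a large circle,
$$\frac1{2\pi\mathrm i}\oint\frac{P_n(z)}{P_m(z)}\frac{dz}z=\mathbf 1\{n\ge m\}.$$
With $w=-\tau^{-m}/z$ we have $P_m(z)=z^m\tau^{m(m+1)/2}\prod_{i=0}^{m-1}(1-\tau^iw)$. So (6) gives, for large $|z|$,
$$\frac1{P_m(z)}=\sum_{k\ge m}\gamma_kz^{-k},\qquad\gamma_k=(-1)^{k-m}\tau^{m(m-1)/2-mk}\binom{k-1}{k-m}_{\!\tau}.$$
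Divide (7) by $zP_m(z)$ and integrate over the large circle. Since $\nu(X(t))\ge m$ exactly when $x_m(t)\le x$, we obtain
$$\mathbb P_y(x_m(t)\le x)=\sum_{|S|\ge m}\gamma_{|S|}\,\tau^{\Sigma S}F_S(y,t).$$

Finally, substitute $\lambda=\tau\mu$ in $c_S$. The total power of $\mu$ is
$$m(m-1)+(k-m)(m-1)-mk+\tfrac{k(k+1)}2=\tfrac{k(k-1)}2,$$
so $c_S=\gamma_k\tau^{\Sigma S}\mu^{k(k-1)/2}$. This proves (3). Subtracting (3) at $x-1$ from (3) at $x$ gives (4). ∎

## Appendix. Lee's intermediate theorems

Lee reaches (4) through a formula for the transition probability and a summation identity for general test functions [L1, Theorems 2.4 and 3.6 on arXiv]. We did not need either. For completeness we derive both, for all $0<\mu<1$ and all radii satisfying (2).

An *inversion* of a permutation $\sigma$ of $\{1,\dots,N\}$ is a pair $(\beta,\alpha)=(\sigma(i),\sigma(j))$ with $i<j$ and $\beta>\alpha$. Put
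$$A_\sigma=\prod_{\text{inversions }(\beta,\alpha)}\Big(-\frac{D(\xi_\beta,\xi_\alpha)}{D(\xi_\alpha,\xi_\beta)}\Big)=\operatorname{sgn}\sigma\prod_{i<j}\frac{D(\xi_{\sigma(i)},\xi_{\sigma(j)})}{D(\xi_i,\xi_j)}.$$
Let $f$ be holomorphic near $\Omega=\{\xi:0<|\xi_i|\le R_i\text{ for all }i\}$. For $v\in W$ define
$$K_v(f)=\oint_{\{1,\dots,N\}}f\sum_\sigma A_\sigma\prod_i\xi_{\sigma(i)}^{v_i},\qquad \Lambda(f)=\sum_{|S|\ge m}c_S\oint_SJ_S\cdot\Big(\prod_{i\in S}\xi_i-1\Big)f\big|_{\xi_j=1,\ j\notin S}.$$
Write $f_y=\prod_i\xi_i^{-y_i-1}$.

**Proposition.**

(a) *For $y,v\in W$, $\ \mathbb P_y(X(t)=v)=K_v\big(f_y\,e^{t\sum_i\varepsilon(\xi_i)}\big)$.*

(b) *For every $f$ as above, $\ \sum_{v\in W:\,v_m=0}K_v(f)=\Lambda(f)$.*

*Proof.* Call a function *null* if it is a sum of terms $D(\xi_i,\xi_{i+1})\,g$, with $g$ holomorphic on $(\mathbb C\setminus\{0\})^N$ and symmetric in $\xi_i,\xi_{i+1}$. The three cases of Step 2 show that $\Lambda$ vanishes on null functions. The kernel of $K_v$ is an antisymmetric Laurent polynomial divided by $\prod_{i<j}D(\xi_i,\xi_j)$. So $K_v$ also vanishes on null functions, by the argument of the second case.

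**(a)** The right side satisfies (F), and it satisfies (B) by the preceding paragraph. By the Lemma it suffices to show that $K_v(f_y)=\mathbf 1\{v=y\}$. The identity permutation contributes exactly this.

For $\sigma\ne\mathrm{id}$, choose two labels as in [L1]. Let $\beta=\sigma(i)$ be the largest label moved by $\sigma$, and let $\alpha=\sigma(j)$ be the least of $\sigma(i+1),\dots,\sigma(N)$. Then $(\beta,\alpha)$ is an inversion. Moreover, $\beta$ is the larger member of every inversion containing it, and $\alpha$ is the smaller member of every inversion containing it.

The factor of $A_\sigma$ belonging to an inversion $(b,a)$ is
$$\frac{\mu/\xi_b+\lambda\xi_a-\xi_a/\xi_b}{1-\mu/\xi_b-\lambda\xi_a}.$$
On the contours this is a convergent power series in $\xi_a$ and $1/\xi_b$ with no constant term. So every monomial of $A_\sigma$ has strictly larger degree in $\xi_\alpha$ than in $\xi_\beta$. Since $v_j-y_\alpha\ge v_i-y_\beta$, the same holds for $A_\sigma\prod_h\xi_{\sigma(h)}^{v_h-y_{\sigma(h)}}$. Its constant term, which is the contribution of $\sigma$, is therefore $0$.

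**(b)** For $f=f_y$ with $y\in W$, both sides equal $\mathbf 1\{y_m=0\}$, by (a) and (4) at $t=0$. Both sides vanish on null functions. We show that these two kinds of functions span all Laurent polynomials, and then pass to the limit.

Multiplication by $(\xi_1\cdots\xi_N)^{\pm1}$ preserves both kinds. So it suffices to consider the space $V$ of polynomials of degree at most $d$ in each variable. Let $V_0$ be its subspace of null functions. The $\binom{N+d}N$ monomials $f_y\in V$ with $y\in W$ are independent modulo $V_0$, because $K_v(f_y)=\mathbf 1\{v=y\}$.

To bound $\dim V/V_0$, put $w_i=\xi_i-1$, so that
$$D(\xi_i,\xi_{i+1})=\lambda w_i-\mu w_{i+1}+\lambda w_iw_{i+1}.$$
Suppose a monomial $w^n\in V$ has $n_i>n_{i+1}$. Let $g$ be the symmetrization of $w^n/w_i$ in $w_i,w_{i+1}$. Then $D(\xi_i,\xi_{i+1})g\in V_0$. It is a nonzero multiple of $w^n$, plus monomials of higher total degree, plus lexicographically smaller monomials of the same total degree. Repeating this reduction shows that $V/V_0$ is spanned by the $\binom{N+d}N$ monomials $w^n$ with $n_1\le\dots\le n_N$. Hence the $f_y$ above form a basis of $V/V_0$, and (b) holds for Laurent polynomials.

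Finally, let $\rho=\min_iR_i$ and $R=\max_iR_i$. The label $\sigma(N)$ is the smaller member of every inversion containing it. So by (8), in the $\sigma$-term of $K_v$ we may shrink its circle to radius $1/(\rho R^N)$. When $v_m=0$, this gives
$$\Big|\prod_i\xi_{\sigma(i)}^{v_i}\Big|\le\rho^{-(v_N-v_1)},$$
which is summable over $\{v\in W:v_m=0\}$. Thus both sides of (b) are continuous under uniform convergence on compact subsets of $\Omega$. Expanding $f$ in its Laurent series finishes the proof. ∎

## References

[A] G. E. Andrews, *The Theory of Partitions*, Addison-Wesley, 1976.

[AKK] M. Alimohammadi, V. Karimipour, M. Khorrami, A two-parametric family of asymmetric exclusion processes and its exact solution, *J. Stat. Phys.* 97 (1999), 373–394.

[BC] G. Barraquand, I. Corwin, The $q$-Hahn asymmetric exclusion process, *Ann. Appl. Probab.* 26 (2016); arXiv:1501.03445.

[BCS] A. Borodin, I. Corwin, T. Sasamoto, From duality to determinants for $q$-TASEP and ASEP, *Ann. Probab.* 42 (2014); arXiv:1207.5035.

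[L1] E. Lee, The current distribution of the multiparticle hopping asymmetric diffusion model, *J. Stat. Phys.* 149 (2012), 50–72; arXiv:1203.0501.

[L2] E. Lee, Fredholm determinants in the multiparticle hopping asymmetric diffusion model, arXiv:1410.1447.

[LW] E. Lee, D. Wang, Distributions of a particle's position and their asymptotics in the $q$-deformed totally asymmetric zero range process with site dependent jumping rates, arXiv:1703.08839.

[NQR] M. Nica, J. Quastel, D. Remenik, Solution of the Kolmogorov equation for TASEP, arXiv:1906.01692.

[S] G. M. Schütz, Duality relations for asymmetric exclusion processes, *J. Stat. Phys.* 86 (1997), 1265–1287.

[SW] T. Sasamoto, M. Wadati, One-dimensional asymmetric diffusion model without exclusion, *Phys. Rev. E* 58 (1998), 4181–4190.

[TW1] C. A. Tracy, H. Widom, Integral formulas for the asymmetric simple exclusion process, *Comm. Math. Phys.* 279 (2008), 815–844; erratum, 304 (2011), 875–878.

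[TW2] C. A. Tracy, H. Widom, A Fredholm determinant representation in ASEP, *J. Stat. Phys.* 132 (2008), 291–300.
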